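\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\anchor}{\mathrel{\ooalign{\hidewidth$|$\hidewidth\cr
  \raisebox{-.9ex}{$\smile$}\cr}}}
\newcommand{\ind}[1]{\anchor_{#1}}
\newcommand{\sind}[1]{\anchor^{*}_{#1}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rest}{{\restriction}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}
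\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cb}{Cb}

\title[Dividing in $L_p$ lattices]{A direct approach to dividing\\
in $L_p$ Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Yaacov, Berenstein and Henson proved that atomless $L_p$ Banach
lattices are stable, that non-dividing in them is expressed by
conditional expectations, and that canonical bases can be found among
the real elements. We derive these results from one integral formula
and the law of large numbers, without using general stability theory.
\end{abstract}

\maketitle

\section{Introduction}

Fix $1\le p<\infty$. An \emph{$L_p$ lattice} is a real Banach lattice
of the form $L_p(X,\Sigma,\mu)$, ordered pointwise. We write $\gen{A}$
for the closed linear sublattice generated by a set $A$. Every such
sublattice $C$ is the range of a conditional expectation $\bE_C$. The
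main theorem of Ben Yaacov, Berenstein and Henson
\cite[Theorem~4.12]{BBH11} says that the theory of atomless $L_p$
lattices is stable, and that for arbitrary sets $A,B,C$ the type
$\tp(A/BC)$ does not divide over $C$ if and only if
\[
  \bE_{\gen{BC}}f=\bE_{\gen{C}}f\qquad\text{for all }f\in\gen{AC}.
\]
They call this last condition \emph{$*$-independence}. They also show
that the conditional slices of a type form a canonical base for it. In
this paper we give short proofs of both results, for all $p$ and over
arbitrary sets.

The proof in \cite{BBH11} is axiomatic. It verifies seven properties
of $*$-independence and then applies a version \cite{Ben03} of the
Kim--Pillay theorem \cite{KP97}. Symmetry and transitivity require
representing several sublattices on one measure space, which leads to
the study of sublattices that ``intersect well''. Extension rests on
Maharam's lemma, a theorem of Berkes and Rosenthal \cite{BR85}, and
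Pomper's description of types \cite{Pom00}. Later work on these
lattices, such as \cite{Ben12,Sci23}, builds on \cite{BBH11}, and we
know of no other proof.

Our argument goes as follows. If a finite tuple $\bar a$ is
$*$-independent from $B$ over $C$, then the norm of a term in $\bar a$
and parameters from $B$ is, apart from a constant, an average of norms
in which $\bar a$ is replaced by a random tuple \emph{from $C$}
(Proposition~\ref{prp:formula}). This one formula gives
$\omega$-stability, and it exhibits $\tp(\bar a/B)$ as the restriction
of a $C$-invariant type, which therefore does not divide. It also
provides independent copies of any element over $C$. The law of large
numbers, applied to these copies, shows that non-dividing implies
$*$-independence \emph{with the two sides exchanged}. The two
implications together prove the theorem. Symmetry is a by-product, and
transitivity and local character are never needed. From model theory
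we use only quantifier elimination, compactness, and the extraction of
indiscernible sequences.

Several of the ingredients have a history. Describing types in $L_p$
by random measures goes back to Aldous \cite{Ald81} and to Krivine and
Maurey \cite{KM81}, and $\omega$-stability is due to Henson
\cite{Hen87}. Types are realized on a product with $[0,1]$ in
\cite{BBH11,Ben12}, and the same device gives independent extensions
of probability algebras in \cite{BH23}. Elementary proofs that $\bE_C$
is intrinsic appear in \cite{Ben12}, and Lemma~\ref{lem:E} is in that
spirit. Testing non-dividing against a Morley sequence is the idea of
\cite{KP97}; here the law of large numbers takes the place of local
character. For Morley sequences of random variables see \cite{BBH14},
and for a general theory of stability based on averages see
\cite{BI25}. What we contribute is the direct route through these
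ideas. We do not discuss the formula of \cite{BBH11} for the distance
between $1$-types, which neither result requires.

Section~2 contains the analysis, ending with the integral formula.
In Section~3 we deduce the existence of invariant extensions and
$\omega$-stability. The main theorem is proved in Section~4.
Section~5 expresses independence through conditional slices, and
Section~6 treats canonical bases.

\section{Analysis and probability}

Let $\cU=L_p(X,\Sigma,\mu)$. Sublattices are always closed and linear,
$C\le B$ denotes inclusion of sublattices, and $C^+$ is the positive
cone of $C$. We write $f\perp C$ if $|f|\wedge|g|=0$ for all $g\in C$.
Relations between functions are understood almost everywhere. A
\emph{term} is an expression built from variables using $0$, $+$,
$\wedge$, $\vee$ and rational scalars. Terms act pointwise, as
positively homogeneous Lipschitz functions, and their values on tuples
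from $A$ are dense in $\gen{A}$.

We shall compute on finite measure spaces, by a change of density. For
$e\in\cU^+$ let $X_e=\{e>0\}$, and let $\mu_e$ be the finite measure
$e^p\,d\mu$ on $X_e$. If $f\in\cU$, then $f/e\in L_p(\mu_e)$ denotes
the quotient on $X_e$. If $\xi\in L_p(\mu_e)$, then $e\xi\in\cU$
denotes the product, extended by zero.

\begin{fct}\label{fct:sigma}
Let $C\le\cU$ and $e\in C^+$. Then $f\chi_{X_e}\in C$ for all
$f\in C$, and there is a $\sigma$-algebra $\cC_e$ on $X_e$ such that
$\xi\in L_p(\mu_e)$ is $\cC_e$-measurable if and only if $e\xi\in C$.
\end{fct}

\begin{proof}
We have $f\chi_{X_e}=\lim_k(f\wedge ke)\vee(-ke)$. The set
$\{\xi: e\xi\in C\}$ is a sublattice of $L_p(\mu_e)$ containing the
constants. Let $\cC_e$ consist of the sets whose characteristic
functions lie in it, and use
$\chi_{\{\xi>s\}}=\lim_k 1\wedge k(\xi-s)^+$.
\end{proof}

For a sublattice named $B$ we write $\cB_e$. For $f\in\cU$ and
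$e\in\cU^+$ put
\begin{equation}\label{eq:pairing}
  [f,e]=\int_{X_e}fe^{p-1}\,d\mu
  =\lim_{s\to0}\frac{\|e+sf\|^p-\|e-sf\|^p}{2ps}.
\end{equation}
The second equality holds by dominated convergence, also for $p=1$.

\begin{lem}\label{lem:E}
Let $C\le\cU$. For each $f\in\cU$ there is a unique $\bE_Cf\in C$ with
$[\bE_Cf,e]=[f,e]$ for all $e\in C^+$. Moreover:
\begin{enumerate}
\item $\bE_C$ is a positive contractive linear projection onto $C$,
  and $\bE_C|f|=0$ if and only if $f\perp C$.
\item If $e\in C^+$, then $\bE_C$ commutes with multiplication by
  $\chi_{X_e}$, and $(\bE_Cf)/e=\bE(f/e\mid\cC_e)$, computed with
  respect to $\mu_e$.
\item If $C\le B$, then $\bE_C\bE_B=\bE_C$.
\item $\bE_Cf$ is determined by the numbers $\|e+sf\|$ for $e\in C^+$
  and $s\in\bQ$, and $\theta\bE_Cf=\bE_{\theta C}\theta f$ for every
  automorphism $\theta$ of $\cU$.
\end{enumerate}
\end{lem}

\begin{proof}
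Uniqueness holds because $[g,g^\pm]=\pm\|g^\pm\|^p$. For existence,
take a maximal family $(e_j)$ of pairwise disjoint non-zero elements
of $C^+$, and set
\[
  \bE_Cf=\sum_j e_j\,\bE(f/e_j\mid\cC_{e_j}).
\]
The summands are disjoint elements of $C$ of norm at most
$\|f\chi_{X_{e_j}}\|$, so the sum converges. If $e\in C^+$, then
$e=\sum_je\chi_{X_{e_j}}$ by maximality. Hence
$[f,e]=\sum_j\int(f/e_j)w_j\,d\mu_{e_j}$, where
$w_j=(e/e_j)^{p-1}\chi_{\{e>0\}}$ is $\cC_{e_j}$-measurable. It
follows that $[\bE_Cf,e]=[f,e]$.

Item (i) is clear from the construction. So is (ii), since any
non-zero $e\in C^+$ can be included in the family. Items (iii) and
(iv) follow from uniqueness and \eqref{eq:pairing}.
\end{proof}

If $C$ is presented as the $L_p$ space of a measure subspace, the
usual conditional expectation satisfies the same identities
$[\bE_Cf,e]=[f,e]$. So $\bE_C$ is the operator used in \cite{BBH11}.

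We use conditional distributions in their textbook form
\cite[Theorems~6.3 and~6.4, Lemma~3.22]{Kal02}.

\begin{fct}\label{fct:kernel}
Let $\xi$ be an $\bR^n$-valued measurable function on a finite measure
space $\Omega$, and let $\cC$ be a sub-$\sigma$-algebra. There is an
essentially unique $\cC$-measurable family
$(K_x)_{x\in\Omega}=\dist(\xi\mid\cC)$ of probability measures on
$\bR^n$ such that
\[
  \bE\bigl(h(\xi,\eta)\mid\cC\bigr)(x)=\int h(u,\eta(x))\,dK_x(u)
\]
whenever $\eta$ is a $\cC$-measurable vector, $h$ is Borel, and
$h(\xi,\eta)$ is non-negative or integrable. There is also a map
$\Phi\colon\Omega\times[0,1]\to\bR^n$, measurable for the product of
$\cC$ with the Borel sets, such that each $\Phi(x,\cdot)$ carries
Lebesgue measure to $K_x$.
\end{fct}

\begin{dfn}[{\cite[Section~4]{BBH11}}]
For $A,B,C\subseteq\cU$ we write $A\sind{C}B$ if $\bE_{\gen{BC}}$ and
$\bE_{\gen{C}}$ agree on $\gen{AC}$.
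\end{dfn}

\begin{ntn}\label{ntn:eK}
When a tuple $\bar a=(a_1,\dots,a_n)$ is fixed and $C\le\cU$, we put
\[
  e_C=\bE_C\bigl(|a_1|+\dots+|a_n|\bigr),\qquad
  K^C=\dist(\bar a/e_C\mid\cC_{e_C}).
\]
Let $\bar a''$ be the restriction of $\bar a$ to the complement of
$X_{e_C}$. By Lemma~\ref{lem:E}(ii) we have $\bE_C\sum|a_i''|=0$, so
$\bar a''\perp C$.
\end{ntn}

\begin{lem}\label{lem:kernel}
Let $C\le B$. Then $\bar a\sind{C}B$ if and only if $e_B=e_C$ and
$K^B=K^C$.
\end{lem}

\begin{proof}
Assume $\bar a\sind{C}B$. Then $e_B=e_C$; call this element $e$. For
each Borel set $S\subseteq\bR^n$, the function $e\chi_S(\bar a/e)$
lies in $\gen{\bar aC}$, by Fact~\ref{fct:sigma} applied to that
sublattice. Applying $\bE_B$ and $\bE_C$ to it gives $K^B(S)=K^C(S)$.

Conversely, assume $e_B=e_C=e$ and $K^B=K^C$. It suffices to compare
$\bE_Bf$ and $\bE_Cf$ for $f=t(\bar a,\bar c)$, where $t$ is a term
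and $\bar c\in C$. On $X_e$ both equal
$e\int t(u,\bar c/e)\,dK^C(u)$. Since $e=e_B$, we have
$\bar a''\perp B$, so off $X_e$ we have
$f=t(\bar a'',0)+t(0,\bar c)$. Both operators annihilate the first
summand and fix the second.
\end{proof}

Let $L_p([0,1];C)$ be the Bochner space of $C$-valued functions, with
pointwise lattice operations. It contains $C$ as the constant
functions. Its norm is $p$-additive on disjoint elements, so it is an
$L_p$ lattice by Kakutani's theorem \cite[Theorem~1.b.2]{LT79}, and it
has no atoms.

\begin{prp}\label{prp:formula}
Let $\bar a\in\cU^n$ and $C\le\cU$. There is
$\bar F\in L_p([0,1];C)^n$ such that, for every $B\ge C$ with
$\bar a\sind{C}B$, every term $t$ and every tuple $\bar b\in B$,
\begin{equation}\label{eq:formula}
  \|t(\bar a,\bar b)\|^p
  =\int_0^1\|t(\bar F(r),\bar b)\|^p\,dr+\|t(\bar a'',0)\|^p.
\end{equation}
In particular this holds for $B=C$.
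\end{prp}

\begin{proof}
Let $e=e_C$, take $\Phi$ as in Fact~\ref{fct:kernel} for $K^C$, and
put $\bar F(r)=e\,\Phi(\cdot,r)$. The coordinates of $\Phi$ are
$p$-integrable on $X_e\times[0,1]$, because those of $\bar a/e$ are
$p$-integrable on $X_e$. Thus $\bar F\in L_p([0,1];C)^n$.

Let $B$ be as in the statement. By Lemma~\ref{lem:kernel},
$\dist(\bar a/e\mid\cB_e)=K^C$ and $\bar a''\perp B$. As $\bar b/e$ is
$\cB_e$-measurable, Fact~\ref{fct:kernel} and the homogeneity of $t$
give
\begin{align*}
  \int_{X_e}|t(\bar a,\bar b)|^p\,d\mu
  &=\int_{X_e}\int_0^1|t(\Phi(\cdot,r),\bar b/e)|^p\,dr\,d\mu_e\\
  &=\int_0^1\int_{X_e}|t(\bar F(r),\bar b)|^p\,d\mu\,dr.
\end{align*}
Off $X_e$ we have $\bar a=\bar a''$ and $\bar F(r)=0$, and at almost
every point one of $\bar a''$, $\bar b$ vanishes. So there
\[
  |t(\bar a,\bar b)|^p=|t(\bar F(r),\bar b)|^p+|t(\bar a'',0)|^p.
\]
Integrate this over $X\setminus X_e$ and add the two parts.
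\end{proof}

\section{Types and stability}

We may work either with positive bounded formulas \cite{HI02}, as
\cite{BBH11} does, or in continuous logic \cite{BBHU08}. The following
is also the starting point of \cite{BBH11}.

\begin{fct}[{\cite[Theorem~2.2]{Hen76},
\cite[Examples~13.4 and~13.18]{HI02}}]\label{fct:QE}
The non-zero atomless $L_p$ lattices are the metrically complete
models of a complete theory $T$, which eliminates quantifiers. In
particular, $\tp(\bar a/C)$ is determined by the norms
$\|t(\bar a,\bar c)\|$, for terms $t$ and tuples $\bar c\in C$.
\end{fct}

From now on $\cU$ is a $\kappa$-saturated and strongly
$\kappa$-homogeneous model of $T$, with $\kappa$ large. The letters
$A,B,C,D$ denote \emph{small} subsets, that is, subsets of density
character less than $\kappa$. We write $\bar a\equiv_C\bar a'$ for
equality of types over $C$, which is the same as equality of types
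over $\gen{C}$. By Lemma~\ref{lem:E}(iv), $\bE_Cf$ depends only on
$\tp(f/C)$, and $*$-independence is preserved by automorphisms.

Any $L_p$ lattice $M$ embeds in the atomless one $L_p([0,1];M)$. By
Fact~\ref{fct:QE} and saturation, every small $L_p$ lattice extending
a sublattice $C\le\cU$ can therefore be embedded in $\cU$ over $C$. We
make such embeddings without comment. A type over $\cU$ is called
\emph{$C$-invariant} if it is fixed by $\Aut(\cU/C)$.

\begin{prp}\label{prp:invariant}
Let $\bar a\in\cU^n$ and $C\le\cU$. Then $\tp(\bar a/C)$ has a
$C$-invariant extension $q\in S_n(\cU)$ with the following property:
if $B\ge C$, $\bar a'\equiv_C\bar a$ and $\bar a'\sind{C}B$, then
$\bar a'$ realizes $q\rest B$.
\end{prp}

\begin{proof}
Embed $\cU$ in $L_p([0,1];\cU)\oplus_p\cU$ as the constants of the
first summand. This is an elementary extension, by Fact~\ref{fct:QE}.
Let $q$ be the type of $(\bar F,\bar a'')$ over $\cU$. For every
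$\bar b\in\cU$, the value that $q$ gives to $\|t(\bar x,\bar b)\|^p$
is the right-hand side of \eqref{eq:formula}. This value depends only
on $\tp(\bar b/C)$, since $\bar F$ takes values in $C$. So $q$ is
$C$-invariant. Proposition~\ref{prp:formula} says that $\bar a$
realizes $q\rest B$ whenever $\bar a\sind{C}B$, in particular when
$B=C$.

Given $\bar a'$ and $B$, choose $\theta\in\Aut(\cU/C)$ with
$\theta\bar a=\bar a'$. Then $\bar a\sind{C}\theta^{-1}B$, so $\bar a$
realizes $q\rest\theta^{-1}B$. By invariance, $\bar a'$ realizes
$q\rest B$.
\end{proof}

The distance between two types is the infimum of the distances between
their realizations. A theory is \emph{$\lambda$-stable} if the spaces
of types over sets of size at most $\lambda$ have density character at
most $\lambda$ in this metric.

\begin{thm}\label{thm:stable}
The theory $T$ is $\lambda$-stable for every infinite $\lambda$. In
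particular it is $\omega$-stable, and stable.
\end{thm}

\begin{proof}
Let $C\le\cU$ have density character at most $\lambda$. The same bound
holds for $M=L_p([0,1];C)\oplus_pL_p[0,1]$, so it is enough to realize
each $\tp(\bar a/C)$ in $M$. By \eqref{eq:formula} it is realized by
$(\bar F,\bar h)$, provided that $\bar h\in L_p[0,1]^n$ satisfies
$\|t(\bar h)\|=\|t(\bar a'')\|$ for all terms $t$. Let
$u=\sum|a_i''|$. If $u=0$, take $\bar h=0$. Otherwise take
$\bar h=\|u\|\Psi$, where $\Psi\colon[0,1]\to\bR^n$ has the same law
as $\bar a''/u$ under the probability measure $\mu_u/\|u\|^p$.
\end{proof}

\section{Dividing}

\begin{dfn}
We write $A\ind{C}B$, and say that $\tp(A/BC)$ \emph{does not divide}
over $C$, if for every $C$-indiscernible sequence $(B_i)_{i<\omega}$
of realizations of $\tp(B/C)$ there is $A'$ such that
$A'B_i\equiv_CAB$ for all $i$.
\end{dfn}

Neither $\ind{C}$ nor $\sind{C}$ changes when $C$ is replaced by
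$\gen{C}$, so in the proofs below $C$ is a sublattice. If $q$ is
$C$-invariant, then $q\rest BC$ does not divide over $C$: as $A'$ one
can take any realization of $q$ over $C\cup\bigcup_iB_i$.

\begin{lem}\label{lem:first}
If $A\sind{C}B$, then $A\ind{C}B$.
\end{lem}

\begin{proof}
By compactness we may assume that $A$ is a finite tuple. Then
$\tp(A/BC)$ extends to a $C$-invariant type, by
Proposition~\ref{prp:invariant}.
\end{proof}

\begin{lem}\label{lem:second}
If $A\ind{C}B$, then $B\sind{C}A$.
\end{lem}

\begin{proof}
Let $D=\gen{AC}$ and $g\in\gen{BC}$. We must show that
$\bE_Dg=\bE_Cg$. The hypothesis is used in the following standard
form.
\begin{quote}
$(\dagger)$ If $(g_i)$ is a $C$-indiscernible sequence of realizations
of $\tp(g/C)$, then after moving it by an automorphism over $C$ we may
assume that $g_i\equiv_Dg$ for all $i$.
\end{quote}
Indeed, Ramsey's theorem and compactness extend $(g_i)$ to a
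$C$-indiscernible sequence $(B_ig_i)$ with $B_ig_i\equiv_CBg$. Choose
$A'$ with $A'B_i\equiv_CAB$ for all $i$. Since $g$ is a limit of terms
in $BC$, and $g_i$ is the limit of the same terms in $B_iC$, we get
$A'g_i\equiv_CAg$. Now send $A'$ to $A$ over $C$.

By linearity we may assume that $g\ge0$. Let $e=\bE_Cg$. The
restrictions of $g$ to $X_e$ and to its complement both lie in
$\gen{BC}$. The first has conditional expectation $e$, and the second
is disjoint from $C$. So it is enough to treat two cases.

\emph{Case 1: $g\perp C$.} In $C\oplus_p\ell_p$ let $g_i$ be $\|g\|$
times the $i$th unit vector of $\ell_p$. By Fact~\ref{fct:QE}, these
elements realize $\tp(g/C)$ and form a $C$-indiscernible sequence.
Apply $(\dagger)$, and let $f\in D^+$. The $g_i$ are pairwise
disjoint, so $\sum_i\|f\wedge g_i\|^p\le\|f\|^p$, and every summand
equals $\|f\wedge g\|^p$. Hence $g\perp D$, and $\bE_Dg=0=\bE_Cg$.

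\emph{Case 2: $g$ vanishes off $X_e$.} Then $g''=0$, so by
Proposition~\ref{prp:formula} some $F\in L_p([0,1];C)$ realizes
$\tp(g/C)$. In $L_p([0,1]^{\bN};C)$ define
$g_i(r_0,r_1,\dots)=F(r_i)$. These elements also realize $\tp(g/C)$,
and they form a $C$-indiscernible sequence because the coordinates
$r_i$ are independent and identically distributed. Moreover,
\[
  \frac1k\sum_{i<k}g_i\longrightarrow c=\int_0^1F(r)\,dr\in C
  \qquad\text{in norm.}
\]
For simple $F$ this is the law of large numbers for bounded real
random variables. The general case follows by density, as both sides
are contractive linear functions of $F$. Apply $(\dagger)$. Then
$\bE_Dg_i=\bE_Dg$ for all $i$, so
\[
  \bE_Dg=\lim_k\bE_D\Bigl(\frac1k\sum_{i<k}g_i\Bigr)=\bE_Dc=c.
\]
Thus $\bE_Dg\in C$, and $\bE_Dg=\bE_C\bE_Dg=\bE_Cg$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
The theory of atomless $L_p$ lattices is stable, and for all small
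sets $A,B,C$,
\[
  A\ind{C}B\quad\Longleftrightarrow\quad A\sind{C}B.
\]
This relation is symmetric in $A$ and $B$. Every type in $S_n(C)$ has
exactly one non-dividing extension to each $B\supseteq C$.
\end{thm}

\begin{proof}
Stability is Theorem~\ref{thm:stable}. Lemmas~\ref{lem:first}
and~\ref{lem:second} give
\[
  A\sind{C}B\ \Rightarrow\ A\ind{C}B\ \Rightarrow\ B\sind{C}A
  \ \Rightarrow\ B\ind{C}A\ \Rightarrow\ A\sind{C}B,
\]
so these four conditions are equivalent. Given a type over $C$, take
$q$ as in Proposition~\ref{prp:invariant}. Then $q\rest B$ does not
divide over $C$. Any non-dividing extension to $B$ is realized by a
tuple $*$-independent from $B$ over $C$, so it equals $q\rest B$.
\end{proof}

\section{Conditional slices}

We recall the slices of \cite[Section~5]{BBH11}. Let $B\le\cU$ and
$0<r<1$. For $f\ge0$, the \emph{conditional slice} $\bS_r(f/B)$ is the
supremum of the $g\in B^+$ such that
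\begin{equation}\label{eq:slice}
  \bE_B\bigl(g\chi_{\{g\le f\}}\bigr)\ge r'g
  \qquad\text{for some }r'\in(r,1).
\end{equation}
In other words, the event $g\le f$ is to have conditional probability
at least $r'$. For general $f$ one sets
$\bS_r(f/B)=\bS_r(f^+/B)-\bS_{1-r}(f^-/B)$.

Slices are conditional quantiles. Choose $e\in B^+$ such that the
restriction of $f$ to $X\setminus X_e$ is disjoint from $B$, and let
$K=\dist(f/e\mid\cB_e)$. For $f\ge0$ put
\[
  Q_r(x)=\sup\{s\ge0:K_x([s,\infty))>r\}.
\]
This function is $\cB_e$-measurable, and it is $p$-integrable since
$rQ_r^p\le\int u^p\,dK(u)$. The inequality in \eqref{eq:slice} says
that $g$ vanishes off $X_e$ and that $K([g/e,\infty))\ge r'$ on $X_e$.
It implies $g\le eQ_r$, and it holds for $g=eQ_{r'}$. As $Q_{r'}$
increases to $Q_r$ when $r'$ decreases to $r$, the supremum exists and
equals $eQ_r$. Combining positive and negative parts, we obtain for
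every $f$
\begin{equation}\label{eq:quantile}
  \bS_r(f/B)=eQ_r\in B,
\end{equation}
where $r\mapsto Q_r(x)$ is a non-increasing quantile function of
$K_x$. It depends only on $K_x$, it carries Lebesgue measure to $K_x$,
and it is jointly measurable in $(x,r)$.

Since $g\chi_{\{g\le f\}}=g-\lim_kg\wedge k(g-f)^+$, condition
\eqref{eq:slice} involves only the Banach lattice structure. Hence
\begin{equation}\label{eq:equivariant}
  \theta\,\bS_r(f/B)=\bS_r(\theta f/\theta B)
  \qquad\text{for all }\theta\in\Aut(\cU).
\end{equation}
In particular, $\bS_r(f/B)$ depends only on $\tp(f/B)$.

\begin{prp}\label{prp:slices}
For $C\le B$ and $\bar a\in\cU^n$, the following are equivalent:
\begin{enumerate}
\item $\bar a\ind{C}B$.
\item $\bS_r(t(\bar a)/B)=\bS_r(t(\bar a)/C)$ for all $r$ and all
  terms $t$.
\item $\bS_r(\bar\lambda\cdot\bar a/B)\in C$ for all $r$ and all
  $\bar\lambda\in\bQ^n$.
\end{enumerate}
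When $n=1$, it is enough to take $\lambda=1$ in \textup{(iii)}.
\end{prp}

\begin{proof}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:kernel}, (i) means that
$e_B=e_C$ and $K^B=K^C$. In view of \eqref{eq:quantile} this implies
(ii), and (ii) clearly implies (iii).

Assume (iii), and use \eqref{eq:quantile} with $e=e_B$. Then
\[
  e=\sum_j\bE_B|a_j|=\sum_j\int_0^1|\bS_r(a_j/B)|\,dr.
\]
These are Bochner integrals of $C$-valued functions, so $e\in C$, and
therefore $e=\bE_Ce=e_C$. For $\bar\lambda\in\bQ^n$, the quantiles
$Q_r$ of $\bar\lambda\cdot\bar a/e$ are now $\cC_e$-measurable. So is
\[
  \bE\bigl(\exp(i\bar\lambda\cdot\bar a/e)\mid\cB_e\bigr)
  =\int_0^1\exp(iQ_r)\,dr,
\]
being a pointwise limit of Riemann sums. The left-hand side is
therefore unchanged when $\cB_e$ is replaced by $\cC_e$. Thus, for
almost every $x$, the Fourier transforms of $K^B_x$ and $K^C_x$ agree
on $\bQ^n$. Hence $K^B=K^C$, which proves (i).

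The last assertion holds because
$\bS_r(\lambda a/B)=\lambda\bS_r(a/B)$ for $\lambda\ge0$, and
$\bS_r(-a/B)=-\bS_{1-r}(a/B)$.
\end{proof}

\section{Canonical bases}

Let $B\le\cU$ and $\bar a\in\cU^n$. By Theorem~\ref{thm:main},
$\tp(\bar a/B)$ has a unique extension $q\in S_n(\cU)$ whose
restrictions to small sets do not divide over $B$. A \emph{canonical
base} for $\tp(\bar a/B)$ is a subset of $\cU$ that is fixed pointwise
by exactly those automorphisms which fix $q$.

\begin{thm}\label{thm:cb}
The set
\[
  \Cb(\bar a/B)=\{\bS_r(t(\bar a)/B): 0<r<1,\ t\text{ a term}\}
  \subseteq B
\]
depends only on $\tp(\bar a/B)$ and is a canonical base for this type.
Linear terms suffice, and for $n=1$ so does the set
$\{\bS_r(a/B):0<r<1\}$.
\end{thm}

\begin{proof}
The first assertion follows from \eqref{eq:equivariant}. Let $C\le B$
be generated by any one of the sets of slices in the statement. By
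Proposition~\ref{prp:slices} we have $\bar a\ind{C}B$, so
$\tp(\bar a/B)$ has a $C$-invariant extension, by
Proposition~\ref{prp:invariant}. This extension is also $B$-invariant,
so by uniqueness it is $q$. Hence an automorphism fixing the slices
fixes $q$.

Conversely, suppose that $\theta$ fixes $q$. Let $D$ be generated by
the $\theta^kB$ for $k\in\mathbb{Z}$, so that $\theta D=D$. We may
assume that $\bar a$ realizes $q\rest D$. Then
$\theta\bar a\equiv_D\bar a$, and \eqref{eq:equivariant} gives
\[
  \theta\,\bS_r(t(\bar a)/D)=\bS_r(t(\theta\bar a)/D)
  =\bS_r(t(\bar a)/D).
\]
Since $\bar a\ind{B}D$, Proposition~\ref{prp:slices} shows that this
element is $\bS_r(t(\bar a)/B)$. So $\theta$ fixes $\Cb(\bar a/B)$
pointwise.
\end{proof}

\end{document}
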